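\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[total={5.8in, 8.2in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,comma,numbers]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\d{\mathrm{d}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Cormier's stability criterion\\ for McKean-Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

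\begin{document}
\maketitle

\begin{abstract}
Cormier showed that an invariant probability measure of a McKean-Vlasov equation on $\R^d$ is locally exponentially stable in the Wasserstein metric $W_1$ when the zeros of an associated Fredholm determinant lie in a half-plane $\Re(z) \leq -\lambda' < 0$. We give a short proof of this theorem. We estimate the solution in a weighted $L^2$ norm in time, in which the linear part is controlled by Plancherel's identity and the non-linear part is small by dominated convergence. No resolvent kernel, linearized semigroup or bound on second derivatives is needed. The proof allows weaker assumptions, and it also gives Cormier's criterion on the torus.
\end{abstract}

\section{Introduction}
This paper concerns the behavior near equilibrium of the McKean-Vlasov stochastic differential equation (SDE)
\begin{equation}\label{eq:MV}
	\d X^\nu_t = b(X^\nu_t)\, \d t + \int_{\R^d} F(X^\nu_t, y)\, \mu_t(\d y)\, \d t + \sigma\, \d B_t, \qquad \mu_t = \Law(X^\nu_t), \quad \mu_0 = \nu,
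\end{equation}
where $\sigma$ is a constant $d \times d$ matrix and $B$ is a Brownian motion in $\R^d$, independent of $X^\nu_0$. It describes one particle in a large system with mean-field interactions; see~\cite{Sznitman}.

Under convexity assumptions~\cite{CMV, Malrieu}, or for weak interactions~\cite{EGZ}, all solutions converge to the same limit. In general several invariant probability measures may coexist~\cite{HT}, and one wants to know whether a given one, $\nu_\infty$, attracts the solutions that start close to it. For gradient flows this can be studied with the free energy~\cite{Tamura, MR}. Cormier~\cite[Th.~2.5]{Cormier} found a criterion that needs no such structure. He freezes the law in~\eqref{eq:MV} at $\nu_\infty$ and builds, from the resulting Markov process, operators $\Theta_t$ on $L^2(\nu_\infty)$. Stability in $W_1$ is then read from the points $z$ at which $I - \hat\Theta(z)$ is not invertible, $\hat\Theta$ being the Laplace transform of $\Theta$.

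The proof in~\cite{Cormier} starts from a sensitivity formula and then has four stages. The resolvent kernel of $\Theta$ is constructed. Its exponential decay is obtained from an operator-valued extension of the Paley-Wiener theorem on integrable resolvents~\cite[Ch.~2, Th.~4.1]{GLS}. The non-linear flow is expanded on bounded time intervals with a quadratic error, which uses second derivatives of the frozen semigroup. Finally, the dynamics is restarted at the multiples of a large time.

Later works go through the semigroup of the linearized equation. Zhang~\cite{Zhang} constructs it on $L^2(\nu_\infty)$ for more general coefficients, studies its regularity, and deduces local stability from its decay, for which he gives a criterion based on quasi-compactness. Fan and Zhang~\cite{FZ} carry this over to $W_p$. Chan-Ashing and Cormier~\cite{CC} build the semigroup from the Volterra operators of~\cite{Cormier} and show that its decay is equivalent to local exponential stability; their estimates include a Hessian bound derived from the Bismut-Elworthy-Li formula. One can avoid the linearized dynamics by assuming that a convolution kernel is small in $L^1$, as Hua, Wang and Xie do~\cite{HWX}, but the spectral condition imposes no such smallness.

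Our approach never establishes the pointwise decay of a linearized evolution. Let $k_t$ be the difference between the drift of~\eqref{eq:MV} and its value at equilibrium. As in~\cite{Cormier}, it satisfies
\[ k_t - \int_0^t \Theta_{t-s}(k_s)\, \d s = \text{(contribution of the initial law)} + \text{(remainder)}. \]
We make two observations. First, the spectral condition is stated in a Hilbert space, so Plancherel's identity turns it into a bound on $k$ by the right-hand side, in $L^2([0,T], e^{2\lambda t} \d t)$ and uniformly in $T$. Second, the remainder need not be quadratic to be absorbed in this bound. It only has to be negligible compared with $W_1(\mu_t, \nu_\infty)$, and this follows from the continuity of the kernel of $\Theta_t$. Pointwise decay comes at the very end, from the Cauchy-Schwarz inequality.

The tools are classical. Combining a frequency-domain condition with truncated $L^2$ norms is the input-output method of Sandberg and Zames~\cite{Sandberg, Zames}, and Volterra equations are estimated in the same way in the theory of Landau damping~\cite{MV, BMM}. Lemma~\ref{lem:linear} is an estimate of this kind; we prove it by the method of continuity~\cite[Th.~5.2]{GT}. Lemma~\ref{lem:duhamel} is Cormier's sensitivity formula~\cite[Prop.~2.11]{Cormier}, and we apply it to the same test functions as he does. We prove it by the interpolation argument of Alekseev and Gr\"obner~\cite[Sec.~I.14]{HNW}; see~\cite{ADM} for such interpolations in the mean-field setting. Our contribution is the way these tools are combined, which replaces all four stages above.

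In Section~\ref{sec:Rd} we prove Cormier's theorem on $\R^d$, under weaker assumptions and with an explicit range of rates. In Section~\ref{sec:torus} we obtain his second theorem, on the torus, from the same argument.

\section{Equations on \texorpdfstring{$\R^d$}{Rd}}\label{sec:Rd}
\subsection{Main result}
We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\cP_1(\R^d)$ for the probability measures with a finite first moment.

\begin{assumption}\label{ass:reg}
	The functions $b: \R^d \to \R^d$ and $F: \R^{2d} \to \R^d$ are $C^1$ with bounded first derivatives, and there is $L > 0$ such that for all $x, x', y \in \R^d$,
	\[ |\nabla_y F(x,y)| \leq L, \qquad |\nabla_y F(x,y) - \nabla_y F(x',y)| \leq L |x-x'|. \]
\end{assumption}
The coefficients being Lipschitz, \eqref{eq:MV} has a unique solution for each $\nu \in \cP_1(\R^d)$, and $\E \sup_{t \leq T} |X^\nu_t| < \infty$ for all $T$. In particular $t \mapsto \mu_t$ is continuous for $W_1$. Fix an invariant probability measure $\nu_\infty \in \cP_1(\R^d)$ of~\eqref{eq:MV}, and consider the frozen SDE
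\begin{equation}\label{eq:frozen}
	\d Y_t = V(Y_t)\, \d t + \sigma\, \d B_t, \qquad V(x) := b(x) + \int_{\R^d} F(x,y)\, \nu_\infty(\d y).
\end{equation}
Let $\Phi_{s,t}(y)$ be its solution at time $t$ when started from $y$ at time $s \leq t$, and let $P_t g(y) := \E g(\Phi_{0,t}(y))$. Since $X^{\nu_\infty}$ solves~\eqref{eq:frozen}, the measure $\nu_\infty$ is invariant for $(P_t)$.

\begin{assumption}\label{ass:contr}
	There are $C_* \geq 1$ and $\kappa_* > 0$ such that for all $y, y' \in \R^d$ and $t \geq 0$,
	\[ W_1\big(\Law(\Phi_{0,t}(y)), \Law(\Phi_{0,t}(y'))\big) \leq \gamma_t |y-y'|, \qquad \text{where } \gamma_t := C_* e^{-\kappa_* t}. \]
\end{assumption}

\begin{remark}\label{rk:cormier}
	Both assumptions follow from those of~\cite[Th.~2.5]{Cormier}. There, $b$ and $F$ are $C^2$, $b$ is Lipschitz, and the first and second derivatives of $F$ are bounded, which gives Assumption~\ref{ass:reg}. In addition, $\det \sigma > 0$ and, for some $\beta > 0$ and $R \geq 0$,
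	\[ (x-x') \cdot (V(x) - V(x')) \leq -\beta |x-x'|^2 \quad \text{whenever } |x-x'| \geq R. \]
	Eberle~\cite[Th.~1 and Cor.~2]{Eberle} proved that, for a Lipschitz drift $V$, these last two conditions imply Assumption~\ref{ass:contr}. His result concerns only the Markov process~\eqref{eq:frozen}. It is already needed to state the theorem in~\cite{Cormier}, where it defines $\kappa_*$.
\end{remark}

Let $\cH := L^2(\nu_\infty; \C^d)$. For $t \geq 0$ and $h \in \cH$, set
\begin{equation}\label{eq:Theta}
	G_t(x,y) := \nabla_y \E F(x, \Phi_{0,t}(y)), \qquad \Theta_t(h)(x) := \int_{\R^d} G_t(x,y) h(y)\, \nu_\infty(\d y).
\end{equation}
We check in Section~\ref{sec:remarks} that the matrix $G_t(x,y)$ is continuous in $(t,x,y)$ and bounded by $L \gamma_t$. So, for $\Re(z) > -\kappa_*$, the operator
\[ \hat\Theta(z) := \int_0^\infty e^{-zt} \Theta_t\, \d t \]
has a bounded kernel, and is Hilbert-Schmidt on $\cH$. Let $\det$ be the regularized Fredholm determinant. We use only one of its properties: for a Hilbert-Schmidt operator $A$, $\det(I-A) \neq 0$ if and only if $I-A$ is invertible~\cite{Simon}. With the convention $\sup \emptyset = -\infty$, define $\lambda'$ by
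\begin{equation}\label{eq:lambda}
	-\lambda' := \sup \{ \Re(z) ~:~ \Re(z) > -\kappa_*, ~ \det(I - \hat\Theta(z)) = 0 \}.
\end{equation}

\begin{theorem}\label{th:main}
	Suppose that Assumptions~\ref{ass:reg} and~\ref{ass:contr} hold and that $\lambda' > 0$. For every $\lambda$ with $0 < \lambda < \min(\lambda', \kappa_*)$, there are $C, \epsilon > 0$ such that every $\nu \in \cP_1(\R^d)$ with $W_1(\nu, \nu_\infty) < \epsilon$ satisfies
	\[ \forall t \geq 0, \quad W_1(\Law(X^\nu_t), \nu_\infty) \leq C e^{-\lambda t}\, W_1(\nu, \nu_\infty). \]
\end{theorem}
By Remark~\ref{rk:cormier}, this contains~\cite[Th.~2.5]{Cormier}, which asserts the same bound for some $\lambda \in (0, \lambda')$.

\subsection{Remarks}\label{sec:remarks}
\subsubsection*{Regularity of the frozen flow}
The noise is additive, so~\eqref{eq:frozen} is an ordinary differential equation for each path of $B$. Indeed,
\begin{equation}\label{eq:psi}
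	\psi_{s,t}(\xi) := \Phi_{s,t}(\xi + \sigma B_s) - \sigma B_t
\end{equation}
is the flow of $\dot\xi_r = V(\xi_r + \sigma B_r)$. This vector field and its derivative in $\xi$ are continuous in $(r, \xi)$. By the theorem on differentiable dependence on initial conditions~\cite[Ch.~V, Th.~3.1]{Hartman}, $\psi$ is $C^1$ in $(s,t,\xi)$ and
\begin{equation}\label{eq:backward}
	\partial_s \psi_{s,t}(\xi) = - \nabla \psi_{s,t}(\xi)\, V(\xi + \sigma B_s).
\end{equation}
Moreover $|\nabla \Phi_{s,t}| \leq e^{\norm{\nabla V}_\infty (t-s)}$, by Gr\"onwall's lemma.

Let $g$ be a $C^1$ function, scalar or vector-valued, with a bounded derivative. By dominated convergence, $\nabla P_t g(y) = \E [\nabla g(\Phi_{0,t}(y)) \nabla \Phi_{0,t}(y)]$, and Assumption~\ref{ass:contr} gives
\begin{equation}\label{eq:gradient}
	\norm{\nabla P_t g}_\infty \leq \gamma_t \norm{\nabla g}_\infty.
\end{equation}
Taking $g = F(x, \cdot)$, we see that $G$ is continuous in $(t,x,y)$ and that $|G_t| \leq L \gamma_t$. Hence the operator norm of $\Theta_t$ on $\cH$ satisfies $\norm{\Theta_t} \leq L \gamma_t$.

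\subsubsection*{Degenerate noise}
Theorem~\ref{th:main} does not require $\sigma$ to be invertible. For example, suppose that $V$ is affine, and that all the eigenvalues of its linear part $A$ have negative real part. Then $\Phi_{0,t}(y) - \Phi_{0,t}(y') = e^{tA}(y-y')$, so Assumption~\ref{ass:contr} holds for every $\sigma$, including $\sigma = 0$.

\subsection{Notations}\label{sec:notations}
From now on $\lambda \in (0, \min(\lambda', \kappa_*))$ is fixed. We write $\pair{\mu}{g} := \int g\, \d\mu$ and $(K * u)_t := \int_0^t K_{t-s} u_s\, \d s$. For $u: [0,T] \to \cH$, let
\[ \norm{u}_T := \Big( \int_0^T e^{2 \lambda t} \norm{u_t}_\cH^2\, \d t \Big)^{1/2}, \]
and likewise for real-valued $u$. For a scalar kernel $K \geq 0$, Young's inequality reads
\begin{equation}\label{eq:young}
	\norm{K * u}_T \leq \norm{u}_T \int_0^\infty e^{\lambda t} K_t\, \d t.
\end{equation}
Given $\nu \in \cP_1(\R^d)$, we write $X = X^\nu$ and
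\[ w_t := W_1(\mu_t, \nu_\infty), \qquad k_t(x) := \pair{\mu_t - \nu_\infty}{F(x, \cdot)}, \]
so that the drift of $X$ is $V + k_t$. By Assumption~\ref{ass:reg}, the functions $F(x, \cdot)$ and $F(x, \cdot) - F(x', \cdot)$ are Lipschitz with constants $L$ and $L|x-x'|$. Therefore
\begin{equation}\label{eq:k}
	\norm{k_t}_\infty \leq L w_t, \qquad \Lip(k_t) \leq L w_t.
\end{equation}
Similarly $\norm{k_t - k_s}_\infty \leq L W_1(\mu_t, \mu_s)$, so $k$, like $w$, is continuous in time.

\subsection{A variation of constants formula}
\begin{lemma}\label{lem:duhamel}
	Let $g$ be a $C^1$ function, scalar or vector-valued, with a bounded derivative. For all $t \geq 0$,
	\[ \pair{\mu_t - \nu_\infty}{g} = \pair{\nu - \nu_\infty}{P_t g} + \int_0^t \pair{\mu_s}{(\nabla P_{t-s} g)\, k_s}\, \d s. \]
\end{lemma}
\begin{proof}
	The path $\xi_s := X_s - \sigma B_s$ is $C^1$, with $\dot\xi_s = V(X_s) + k_s(X_s)$. By~\eqref{eq:psi} and~\eqref{eq:backward}, the function $s \mapsto \Phi_{s,t}(X_s) = \psi_{s,t}(\xi_s) + \sigma B_t$ has derivative $\nabla \Phi_{s,t}(X_s)\, k_s(X_s)$. Hence
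	\[ g(X_t) - g(\Phi_{0,t}(X_0)) = \int_0^t \nabla (g \circ \Phi_{s,t})(X_s)\, k_s(X_s)\, \d s. \]
	The integrand is bounded by a deterministic constant. The map $\Phi_{s,t}$ is independent of $X_s$ and has the law of $\Phi_{0,t-s}$, so the expectation of the integrand is $\pair{\mu_s}{(\nabla P_{t-s} g)\, k_s}$. Take expectations and subtract the identity $\pair{\nu_\infty}{g} = \pair{\nu_\infty}{P_t g}$.
\end{proof}

\subsection{Control of the linear part}
The spectral condition is used only in the next lemma.
\begin{lemma}\label{lem:linear}
	There is $M < \infty$ such that for all $T \geq 0$ and all continuous $u: [0,T] \to \cH$,
	\[ \norm{u}_T \leq M \norm{u - \Theta * u}_T. \]
\end{lemma}
\begin{proof}
	Since $\norm{\Theta_t - \Theta_s} \leq \norm{G_t - G_s}_{L^2(\nu_\infty \otimes \nu_\infty)}$, the function $t \mapsto e^{\lambda t} \Theta_t$ is continuous in operator norm. It is integrable because $\lambda < \kappa_*$. So $\hat\Theta$ is continuous on the half-plane $\Re(z) \geq -\lambda$, and tends to $0$ as $|z| \to \infty$ in it (this is the Riemann-Lebesgue lemma: approximate $e^{\lambda t} \Theta_t$ in $L^1$ by step functions). As $\lambda < \lambda'$, the operator $I - \hat\Theta(z)$ is invertible at each point of this half-plane. Therefore
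	\[ M := \sup_{\Re(z) \geq -\lambda} \norm{(I - \hat\Theta(z))^{-1}} < \infty. \]

	For $a \leq \lambda$, let $\Theta^{(a)}_t := e^{at} \Theta_t$, and consider the bounded operator $A_a v := v - \Theta^{(a)} * v$ on $L^2(\R_+; \cH)$. When functions are extended by $0$ to negative times, $A_a$ multiplies the Fourier transform at frequency $\omega$ by $I - \hat\Theta(-a + i\omega)$. Plancherel's identity gives
	\begin{equation}\label{eq:plancherel}
		\norm{v}_{L^2} \leq M \norm{A_a v}_{L^2}, \qquad a \leq \lambda.
	\end{equation}
	By Young's inequality, $\norm{A_a - I} \to 0$ as $a \to -\infty$, and $\norm{A_a - A_{a'}} \leq c |a - a'|$ for $a, a' \leq \lambda$, with $c := L \int_0^\infty t e^{\lambda t} \gamma_t\, \d t$. In particular $A_a$ is invertible for very negative $a$. Whenever $A_a$ is invertible, \eqref{eq:plancherel} shows that $\norm{A_a^{-1}} \leq M$, and so $A_{a'}$ is invertible for all $a' \leq \lambda$ with $|a - a'| < 1/(cM)$. After finitely many such steps, we find that $A_\lambda$ is invertible.

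	Now let $f_t := e^{\lambda t}(u - \Theta * u)_t$ for $t \leq T$ and $f_t := 0$ for $t > T$, and let $v := A_\lambda^{-1} f$. The difference $r_t := u_t - e^{-\lambda t} v_t$ satisfies $r = \Theta * r$ almost everywhere on $[0,T]$, so it vanishes there by Gr\"onwall's lemma. Thus $\norm{u}_T \leq \norm{v}_{L^2} \leq M \norm{f}_{L^2} = M \norm{u - \Theta * u}_T$.
\end{proof}

\subsection{Control of the remainder}
For $\mu \in \cP_1(\R^d)$ and $h$ bounded and continuous, let $\Theta^\mu_t(h)$ be given by~\eqref{eq:Theta} with $\mu(\d y)$ in place of $\nu_\infty(\d y)$, the kernel $G_t$ being unchanged. For $\delta > 0$, define
\[ \rho^\delta_t := \sup \big\{ \norm{\Theta^\mu_t(h) - \Theta_t(h)}_\cH ~:~ W_1(\mu, \nu_\infty) \leq \delta, ~ \norm{h}_\infty \leq 1, ~ \Lip(h) \leq 1 \big\}. \]

\begin{lemma}\label{lem:remainder}
	The quantity $\eta(\delta) := \int_0^\infty e^{\lambda t} \rho^\delta_t\, \d t$ tends to $0$ as $\delta \to 0$.
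\end{lemma}
\begin{proof}
	The function $t \mapsto \rho^\delta_t$ is measurable, as a supremum of continuous functions, and it is bounded by $2 L \gamma_t$. By dominated convergence, it is enough to show that $\rho^\delta_t \to 0$ for each fixed $t$. Take any sequences $(\mu^n)$ and $(h_n)$ with $W_1(\mu^n, \nu_\infty) \to 0$, $\norm{h_n}_\infty \leq 1$ and $\Lip(h_n) \leq 1$. Let $(Z'_n, Z_n)$ be an optimal coupling of $\mu^n$ and $\nu_\infty$. For every $x$,
	\[ |\Theta^{\mu^n}_t(h_n)(x) - \Theta_t(h_n)(x)| \leq \E |G_t(x, Z'_n) - G_t(x, Z_n)| + L \gamma_t\, \E |Z'_n - Z_n|. \]
	The pair $(Z'_n, Z_n)$ converges in law to $(Z, Z)$, where $Z$ has law $\nu_\infty$, and $G_t(x, \cdot)$ is bounded and continuous. So the right-hand side tends to $0$. The left-hand side is at most $2 L \gamma_t$, so it also tends to $0$ in $L^2(\nu_\infty)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}
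Let $\Gamma$ be the larger of the $L^1(\R_+)$ and $L^2(\R_+)$ norms of $t \mapsto e^{\lambda t} \gamma_t$. Using Lemma~\ref{lem:remainder}, fix $\delta > 0$ such that
\begin{equation}\label{eq:delta}
	L \Gamma\, (M \eta(\delta) + \delta) \leq \tfrac12.
\end{equation}
These constants do not depend on $\nu$. In Steps 1 and 2, $T$ is any time such that $w_t \leq \delta$ on $[0,T]$.

\medskip\noindent\textbf{Step 1.}
We bound $k$. Lemma~\ref{lem:duhamel} with $g = F(x, \cdot)$ gives
\[ (k - \Theta * k)_t(x) = \pair{\nu - \nu_\infty}{P_t [F(x, \cdot)]} + \int_0^t \big( \Theta^{\mu_s}_{t-s}(k_s) - \Theta_{t-s}(k_s) \big)(x)\, \d s. \]
By~\eqref{eq:gradient}, \eqref{eq:k} and the definition of $\rho^\delta$, the right-hand side has norm at most $L \gamma_t w_0 + L (\rho^\delta * w)_t$ in $\cH$, for $t \leq T$. Lemma~\ref{lem:linear} and~\eqref{eq:young} yield
\begin{equation}\label{eq:kT}
	\norm{k}_T \leq M L \big( \Gamma w_0 + \eta(\delta) \norm{w}_T \big).
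\end{equation}

\medskip\noindent\textbf{Step 2.}
We bound $w$. By Kantorovich duality and mollification, $w_t$ is the supremum of $\pair{\mu_t - \nu_\infty}{g}$ over the scalar $C^1$ functions $g$ with $\norm{\nabla g}_\infty \leq 1$. So Lemma~\ref{lem:duhamel} and~\eqref{eq:gradient} give
\begin{equation}\label{eq:w}
	w_t \leq \gamma_t w_0 + \int_0^t \gamma_{t-s} \pair{\mu_s}{|k_s|}\, \d s.
\end{equation}
For $s \leq T$, we have by~\eqref{eq:k}
\[ \pair{\mu_s}{|k_s|} \leq \pair{\nu_\infty}{|k_s|} + \Lip(k_s) w_s \leq \norm{k_s}_\cH + L \delta w_s. \]
We insert this in~\eqref{eq:w} and apply~\eqref{eq:young}, then~\eqref{eq:kT} and~\eqref{eq:delta}:
\[ \norm{w}_T \leq \Gamma \big( w_0 + \norm{k}_T + L \delta \norm{w}_T \big) \leq \Gamma (1 + M L \Gamma) w_0 + \tfrac12 \norm{w}_T. \]
As $\norm{w}_T$ is finite, it follows that $\norm{w}_T \leq 2 \Gamma (1 + M L \Gamma) w_0$. We return to~\eqref{eq:w} at time $T$, now with the bound $\pair{\mu_s}{|k_s|} \leq L w_s$. The Cauchy-Schwarz inequality gives
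\begin{equation}\label{eq:final}
	e^{\lambda T} w_T \leq C_* w_0 + L \Gamma \norm{w}_T \leq C w_0, \qquad C := C_* + 2 L \Gamma^2 (1 + M L \Gamma).
\end{equation}

\medskip\noindent\textbf{Step 3.}
Let $\epsilon := \delta / C \leq \delta$ and suppose that $w_0 < \epsilon$. If the continuous function $w$ reached the value $\delta$, then~\eqref{eq:final} would apply at the first such time $T$ and give $\delta = w_T \leq C w_0 < \delta$. So $w$ stays below $\delta$, and~\eqref{eq:final} holds for every $T \geq 0$. This is the assertion of the theorem. \qed

\section{Equations of convolution type on the torus}\label{sec:torus}
Let $\T^d := (\R / 2\pi\Z)^d$, equipped with its geodesic distance. Given $\beta > 0$ and $W: \T^d \to \R$, consider
\begin{equation}\label{eq:torus}
	\d X^\nu_t = - \int_{\T^d} \nabla W(X^\nu_t - y)\, \mu_t(\d y)\, \d t + \sqrt{2 \beta^{-1}}\, \d B_t, \qquad \mu_t = \Law(X^\nu_t), \quad \mu_0 = \nu.
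\end{equation}
The uniform probability measure $U$ is invariant; its bifurcations are studied in~\cite{CGPS}. We write $\tilde h(n) := \int h(y) e^{-i n \cdot y}\, U(\d y)$ for the Fourier coefficients of a function $h$.

\subsection{Main result}
\begin{theorem}\label{th:torus}
	Suppose that $W \in C^3(\T^d)$ and that
	\[ \lambda' := \inf_{n \in \Z^d \setminus \{0\}} |n|^2 \big( \beta^{-1} + \Re(\tilde W(n)) \big) > 0. \]
	For every $\lambda$ with $0 < \lambda < \min(\lambda', \beta^{-1})$, there are $C, \epsilon > 0$ such that, if $W_1(\nu, U) < \epsilon$, the solution of~\eqref{eq:torus} satisfies
	\[ \forall t \geq 0, \quad W_1(\Law(X^\nu_t), U) \leq C e^{-\lambda t}\, W_1(\nu, U). \]
\end{theorem}
This contains~\cite[Th.~3.2]{Cormier}, where it is also assumed that $\sum_n |n|^2 |\tilde W(n)| < \infty$.

\subsection{Proof}
Lifted to $\R^d$, equation~\eqref{eq:torus} has the form~\eqref{eq:MV} with $b = 0$ and $F(x,y) = -\nabla W(x-y)$, which satisfy Assumption~\ref{ass:reg}. With $\nu_\infty = U$ we have $V = 0$. Sections~\ref{sec:notations} to~\ref{sec:proof} apply without change to periodic functions and to measures on $\T^d$. They use Assumption~\ref{ass:contr} only through~\eqref{eq:gradient}, and the spectral condition only through the invertibility of $I - \hat\Theta(z)$ for $\Re(z) \geq -\lambda$. We check these two facts.

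\medskip\noindent\textbf{Step 1.}
Let $p_t(x) := \sum_n e^{-|n|^2 t/\beta} e^{i n \cdot x}$ be the density of $\sqrt{2\beta^{-1}} B_t$ with respect to $U$, for $t > 0$. If $g \in C^1(\T^d)$, then $\nabla g$ has mean zero, and so
\[ \nabla P_t g(y) = \int_{\T^d} \nabla g(y + x)\, (p_t(x) - 1)\, U(\d x). \]
Moreover $\norm{p_t - 1}_{L^1(U)} \leq \min\big(2, \sum_{n \neq 0} e^{-|n|^2 t/\beta}\big) \leq C_* e^{-t/\beta}$ for some $C_* \geq 1$. This proves~\eqref{eq:gradient} with $\kappa_* = \beta^{-1}$.

\medskip\noindent\textbf{Step 2.}
Here $G_t(x,y) = (P_t \nabla^2 W)(x-y)$, so the $n$-th Fourier coefficient of $\Theta_t(h)$ is $-e^{-|n|^2 t/\beta}\, \tilde W(n)\, (n \cdot \tilde h(n))\, n$. Suppose that $\Re(z) \geq -\lambda$ and $\hat\Theta(z) h = h$. Then $\tilde h(0) = 0$ and, for $n \neq 0$,
\begin{equation}\label{eq:mode}
	\big( z + \beta^{-1} |n|^2 \big)\, \tilde h(n) = - \tilde W(n)\, (n \cdot \tilde h(n))\, n.
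\end{equation}
Taking the scalar product with $n$, we get
\[ \big[ z + |n|^2 (\beta^{-1} + \tilde W(n)) \big]\, (n \cdot \tilde h(n)) = 0. \]
The bracket has real part at least $\lambda' - \lambda > 0$, so $n \cdot \tilde h(n) = 0$. Since $\lambda < \beta^{-1}$, \eqref{eq:mode} then gives $\tilde h(n) = 0$. Thus $I - \hat\Theta(z)$ is injective. As $\hat\Theta(z)$ is compact, $I - \hat\Theta(z)$ is invertible by the Fredholm alternative. \qed

\begin{thebibliography}{99}

\bibitem{ADM}
M.~Arnaudon and P.~Del~Moral.
A variational approach to nonlinear and interacting diffusions.
\emph{Stoch. Anal. Appl.}, 37:717--748, 2019.

\bibitem{BMM}
J.~Bedrossian, N.~Masmoudi, and C.~Mouhot.
Landau damping: paraproducts and Gevrey regularity.
\emph{Ann. PDE}, 2:Art.~4, 2016.

\bibitem{CGPS}
J.~A. Carrillo, R.~S. Gvalani, G.~A. Pavliotis, and A.~Schlichting.
Long-time behaviour and phase transitions for the McKean-Vlasov equation on the torus.
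\emph{Arch. Ration. Mech. Anal.}, 235:635--690, 2020.

\bibitem{CMV}
J.~A. Carrillo, R.~J. McCann, and C.~Villani.
Kinetic equilibration rates for granular media and related equations: entropy dissipation and mass transportation estimates.
\emph{Rev. Mat. Iberoamericana}, 19:971--1018, 2003.

\bibitem{CC}
S.~Chan-Ashing and Q.~Cormier.
Metastable confinement of particle systems near linearly stable McKean-Vlasov equilibria.
arXiv:2610.13655, 2026.

\bibitem{Cormier}
Q.~Cormier.
On the stability of the invariant probability measures of McKean-Vlasov equations.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 2025. arXiv:2201.11612.

\bibitem{Eberle}
A.~Eberle.
Reflection couplings and contraction rates for diffusions.
\emph{Probab. Theory Relat. Fields}, 166:851--886, 2016.

\bibitem{EGZ}
A.~Eberle, A.~Guillin, and R.~Zimmer.
Quantitative Harris-type theorems for diffusions and McKean-Vlasov processes.
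\emph{Trans. Amer. Math. Soc.}, 371:7135--7173, 2019.

\bibitem{FZ}
X.~Fan and S.-Q. Zhang.
Local convergence for McKean-Vlasov SDEs in negative Sobolev spaces and $L^p$-Wasserstein spaces.
arXiv:2612.32350, 2026.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic partial differential equations of second order}.
Springer, second edition, 1983.

\bibitem{GLS}
G.~Gripenberg, S.-O. Londen, and O.~Staffans.
\emph{Volterra integral and functional equations}.
Cambridge University Press, 1990.

\bibitem{HNW}
E.~Hairer, S.~P. N{\o}rsett, and G.~Wanner.
\emph{Solving ordinary differential equations I}.
Springer, second edition, 1993.

\bibitem{Hartman}
P.~Hartman.
\emph{Ordinary differential equations}.
Wiley, 1964.

\bibitem{HT}
S.~Herrmann and J.~Tugaut.
Non-uniqueness of stationary measures for self-stabilizing processes.
\emph{Stochastic Process. Appl.}, 120:1215--1246, 2010.

\bibitem{HWX}
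S.~Hua, T.~Wang, and L.~Xie.
Long-time behavior of McKean-Vlasov stochastic systems with singular coefficients.
arXiv:2609.27267, 2026.

\bibitem{Malrieu}
F.~Malrieu.
Convergence to equilibrium for granular media equations and their Euler schemes.
\emph{Ann. Appl. Probab.}, 13:540--560, 2003.

\bibitem{MR}
P.~Monmarch\'e and J.~Reygner.
Local convergence rates for Wasserstein gradient flows and McKean-Vlasov equations with multiple stationary solutions.
arXiv:2404.15725, 2024.

\bibitem{MV}
C.~Mouhot and C.~Villani.
On Landau damping.
\emph{Acta Math.}, 207:29--201, 2011.

\bibitem{Sandberg}
I.~W. Sandberg.
On the $L_2$-boundedness of solutions of nonlinear functional equations.
\emph{Bell System Tech. J.}, 43:1581--1599, 1964.

\bibitem{Simon}
B.~Simon.
Notes on infinite determinants of Hilbert space operators.
\emph{Adv. Math.}, 24:244--273, 1977.

\bibitem{Sznitman}
A.-S. Sznitman.
Topics in propagation of chaos.
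In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, pages 165--251. Springer, 1991.

\bibitem{Tamura}
Y.~Tamura.
On asymptotic behaviors of the solution of a nonlinear diffusion equation.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 31:195--221, 1984.

\bibitem{Zames}
G.~Zames.
On the input-output stability of time-varying nonlinear feedback systems, I and II.
\emph{IEEE Trans. Automat. Control}, 11:228--238 and 465--476, 1966.

\bibitem{Zhang}
S.-Q. Zhang.
Local convergence near equilibria for distribution-dependent SDEs in a generalized Kantorovich-Rubinstein metric.
arXiv:2501.04313, 2025.

\end{thebibliography}
\end{document}
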